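\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{{\rm i}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Real zeroes of random polynomials \\
A short proof of the Newton-Hadamard polygon bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of S\"oze's theorem, which bounds the number of zeroes of a
random polynomial $P$ of degree $n$ on Lipschitz curves by $C\,V(P)\log^3 n$, where $V(P)$ counts the
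vertices of the Newton-Hadamard polygon. The proof rests on a comparison of two norms and needs no
analysis beyond the maximum principle. Combined with Tur\'an's lemma, the same comparison replaces
$\log^3 n$ by $\log^2 n$.
\end{abstract}

\section{Introduction}

How many real zeroes can a random polynomial
\[
P(z)=\sum_{k=0}^n \la_k z^k
\]
have if no moment or regularity conditions are imposed on its coefficients? For independent identically
distributed real coefficients, Shepp asked whether the mean number is $O(\log n)$. Ibragimov and
Zaporozhets~\cite{IZ} obtained the bound $o(n)$, and S\"oze~\cite{S2} answered the question affirmatively.
In the companion paper~\cite{S1}, S\"oze allowed the coefficients to be complex, dependent, and differently
distributed, subject to a condition called the property~$(\Theta)$. He proved that, with high probability,
no Lipschitz curve carries more than $C\,V(P)\log^3 n$ zeroes. To our knowledge, the original proof of this
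theorem has remained the only one.

The main difficulty is to bound $|P|$ from below somewhere on a short arc. In~\cite{S1}, this is done by
separating the cases of few and of many large coefficients, applying Tur\'an's lemma in each, and double
counting the ``dangerous'' sign sequences. Related bounds, for independent coefficients under moment
assumptions, were found later by Nguyen and Vu~\cite[Lemma~9.2]{NV}, who use the inequalities of
Tur\'an--Nazarov and Hal\'asz, and by Michelen and Yakir~\cite{MY}, who use Esseen's inequality.

Here we observe that $P$ inherits, with high probability, \emph{any} inequality between two norms that holds
for polynomials with nearly all coefficients equal. This follows from a greedy choice of indices and the
triangle inequality. For the theorem of~\cite{S1}, it suffices to apply this at a single scale, where a
short induction takes the place of Tur\'an's lemma. We then count the zeroes in disks centered at the zeroes
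themselves. This removes the test intervals, the construction of the Whitney-type partition, and the two
cases in Jensen's bound.

We keep several ideas of~\cite{S1}: the reduction to two-valued coefficients, the factor $1-z$, the
subtraction of polynomials whose signs differ in few places, and the union bound over points near all
possible vertices. The use of Jensen's bound on geometrically growing disks, also present there, goes back
to Littlewood and Offord~\cite{LO}. The greedy choice is borrowed from approximation theory~\cite{Greedy}.
The conditioning that yields the probability $2^{-m}$ is familiar from Odlyzko's lemma~\cite{Odlyzko} and
from the small ball estimate for lacunary sums~\cite[Lemma~9.2]{TV}.

\section{Main results}

Throughout, $n\ge2$, zeroes are counted with multiplicities, and $C$ denotes positive numerical constants
that may change from line to line.

\subsection{Key definitions}
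The following notions are those of~\cite{S1}.

\subsubsection{The vertices}
Let $T$ be the set of points $t\in\bR$ at which the convex piecewise linear function
\[
h(t)=\max_{0\le k\le n}\bigl(\log|\la_k|+kt\bigr)
\]
changes its slope, and let $V(P)=\#T$. If $\la_0\la_n\ne0$, then $T$ is not empty.

\subsubsection{The Lipschitz curves}
A curve $\Gamma=\{re^{\im\theta(r)}\colon r\ge0\}$ is \emph{$L$-Lipschitz} if the function
$s(t)=\theta(e^t)$ satisfies $|s(t)-s(t')|\le L|t-t'|$ on $\bR$. We write $N(\Gamma;P)$ for the number of
zeroes of $P$ on $\Gamma$. The real line is a union of two $0$-Lipschitz curves.

\subsubsection{The property $(\Theta)$}
The random vector $\la=(\la_0,\dots,\la_n)\in\bC^{n+1}$ has the \emph{property $(\Theta)$} if there are a
number $a\in\bC$ and random vectors $\la^+,\la^-$ on a common probability space such that
$\la^\sigma=(\la_0^{\sigma_0},\dots,\la_n^{\sigma_n})$ has the law of $\la$ for every
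$\sigma\in\{+,-\}^{n+1}$, and almost surely
\begin{equation}\label{eq:theta}
|\la_k^+-a|+|\la_k^--a|\le 2\,|\la_k^+-\la_k^-|,\qquad 0\le k\le n.
\end{equation}
The examples in~\cite{S1} include independent identically distributed complex coefficients, and all laws
invariant under changing the signs of individual coefficients.

\subsection{The main theorem}

\begin{theorem}[S\"oze]\label{thm:main}
Suppose that the coefficients of $P$ have the property $(\Theta)$ and that $\la_0\la_n\ne0$ almost surely.
For every $L\ge0$ and $A>0$, the inequality
\[
\sup\bigl\{N(\Gamma;P)\colon \Gamma \text{ is $L$-Lipschitz}\bigr\}\le C(A,L)\,V(P)\log^3 n
\]
holds with probability at least $1-n^{-A}$.
\end{theorem}

The proof ends in Section~\ref{sec:main} and gives $C(A,L)=C(A+1)(L+1)$. As a supplement,
Section~\ref{sec:sharper} shows that the method can also save a logarithm.

\begin{theorem}\label{thm:sharper}
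Theorem~\ref{thm:main} holds with $\log^2 n$ in place of $\log^3 n$, with another constant $C(A,L)$.
\end{theorem}

\subsection{A comparison of two norms}

Call a polynomial of degree at most $n$ \emph{$m$-flat} if all but at most $m$ of its $n+1$ coefficients are
equal to one another. Both theorems will be derived from the next one.

\begin{theorem}\label{thm:norms}
Let $\|\cdot\|$ be a norm, and $\|\cdot\|_*\le\|\cdot\|$ a seminorm, on the complex polynomials of degree at
most $n$. Let $m\ge1$ be an integer, let $B\ge1$, and suppose that $\|f\|\le B\|f\|_*$ for every $m$-flat
$f$. If the coefficients of $P$ have the property $(\Theta)$, then
\[
\|P\|\le 13\,nB^2\,\|P\|_*
\]
with probability at least $1-2^{-m}$.
\end{theorem}

\subsection{The reduction to random signs}

Choose $\sigma$ uniformly from $\{+,-\}^{n+1}$, independently of $(\la^+,\la^-)$. Then $\la^\sigma$ has the
law of $\la$, so it suffices to prove our theorems conditionally on $(\la^+,\la^-)$. From now on,
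$\la_k^\pm$ are fixed numbers satisfying~\eqref{eq:theta}, and $\la_k=\la_k^{\sigma_k}$ with independent
fair signs $\sigma_k$. In Theorems~\ref{thm:main} and~\ref{thm:sharper}, the numbers $\la_0^\pm$ and
$\la_n^\pm$ are non-zero.

\section{Proof of Theorem~\ref{thm:norms}}

Put $f_k(z)=(\la_k^+-\la_k^-)z^k$, and measure distances in the norm $\|\cdot\|$. Start with $E_0=\{0\}$.
For $j=1,\dots,m$, let $k_j$ be an index $k$ that maximizes $\dist(f_k,E_{j-1})$, and let
$E_j=E_{j-1}+\bC f_{k_j}$. Put $\delta=\max_k\dist(f_k,E_m)$. None of this depends on $\sigma$. Since the
spaces $E_j$ increase,
\begin{equation}\label{eq:greedy}
\dist(f_{k_j},E_{j-1})\ge\delta,\qquad 1\le j\le m.
\end{equation}

\subsection{$P$ is close to a flat polynomial}
By~\eqref{eq:theta}, each monomial $(\la_k-a)z^k$ lies within distance $2\delta$ of $E_m$. Hence $P=f+g$,
where $f\in a(1+z+\dots+z^n)+E_m$ is $m$-flat and $\|g\|\le2(n+1)\delta\le3n\delta$. Therefore,
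\begin{equation}\label{eq:close}
\|P\|\le B\|f\|_*+\|g\|\le B\|P\|_*+(B+1)\|g\|\le B\|P\|_*+6nB\delta.
\end{equation}

\subsection{$P$ is rarely small}
By~\eqref{eq:close}, it remains to show that the event $2B\|P\|_*<\delta$ has probability at most $2^{-m}$.
We may assume that $\delta>0$, so that $k_1,\dots,k_m$ are distinct by~\eqref{eq:greedy}. Fix the signs at
all other indices. Let $P_1$ and $P_2$ correspond to two different choices of
$\sigma_{k_1},\dots,\sigma_{k_m}$, and let $j$ be the last position where these choices differ. Then
$P_1-P_2\in\pm f_{k_j}+E_{j-1}$ is $m$-flat, and~\eqref{eq:greedy} gives
\[
\delta\le\|P_1-P_2\|\le B\|P_1\|_*+B\|P_2\|_*.
\]
Thus $2B\|P\|_*<\delta$ for at most one of the $2^m$ choices. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\eps=2\pi/(n+2)<2$ and $\omega=e^{\im\eps}$. For $f(z)=\sum c_kz^k$, write $S(r;f)=\sum|c_k|r^k$.

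\subsection{A lower bound for flat polynomials}

\begin{lemma}\label{lem:flat}
If $f$ is $m$-flat, $m\ge 1$, and $|z|=r>0$, then
\[
S(r;f)\le n^{8m}\max_{0\le j\le 2m+1}|f(\omega^jz)|.
\]
\end{lemma}

\begin{proof}
First, let $g(z)=\sum_{k=0}^{n+1}b_kz^k$ have at most $q$ non-zero terms. Eliminating them one at a time, as
in Prony's method, we show that
\begin{equation}\label{eq:sparse}
|b_k|r^k\le n^{q-1}\max_{0\le j<q}|g(\omega^jz)|,\qquad 0\le k\le n+1.
\end{equation}
This is clear if $g$ has at most one term. Otherwise, pick $l\ne k$ with $b_l\ne0$. The polynomial
$g(\omega z)-\omega^lg(z)$ has at most $q-1$ terms, and its $k$-th coefficient is $(\omega^k-\omega^l)b_k$.
Since $|\omega^k-\omega^l|\ge2\sin\frac{\pi}{n+2}\ge\frac2n$, induction on $q$ gives~\eqref{eq:sparse}.

Now take $g=(1-z)f$, which has at most $2m+2$ terms. The coefficients of $f$ are
$c_k=\sum_{j\le k}b_j=-\sum_{j>k}b_j$. Using the first sum if $r\le1$ and the second if $r>1$, we get
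\begin{equation}\label{eq:difference}
(1+r)\,|c_k|r^k\le 2\,S\bigl(r;(1-z)f\bigr).
\end{equation}
By~\eqref{eq:sparse}, the right-hand side is at most
$2(n+2)n^{2m+1}(1+r)\max_{0\le j\le 2m+1}|f(\omega^jz)|$. It remains to sum over $k$ and to note that
$2(n+1)(n+2)\le n^5$.
\end{proof}

\subsection{The test points}
We pass to the function $Q(w)=P(e^w)$. Let $T^*$ be the union of the sets $T$ over all sign sequences. At
each point of $T^*$, two non-parallel lines $t\mapsto\log|\la_k^\pm|+kt$ meet, so $\#T^*\le Cn^2$. The
non-random set
\[
W=\bigl\{w\in\eps\bZ+\im\eps\bZ\colon \dist(\Re w,T^*)\le4\bigr\}
\]
therefore has at most $Cn^4$ points modulo $2\pi\im$. For $w\in W$, apply Theorem~\ref{thm:norms} to
\[
\|f\|=S(|e^w|;f),\qquad \|f\|_*=\max_{0\le j\le2m+1}|f(\omega^je^w)|.
\]
Lemma~\ref{lem:flat} allows us to take $B=n^{8m}$. Thus, outside an event of probability at most
$Cn^42^{-m}$,
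\begin{equation}\label{eq:lower}
\max_{0\le j\le2m+1}|Q(w+\im j\eps)|\ge n^{-21m}\,S(|e^w|;P)\qquad\text{for all } w\in W.
\end{equation}
Take $m=\lceil(A+C_0)\log_2n\rceil$, with a numerical constant $C_0\ge1$ so large that this probability is
at most $n^{-A}$. For the rest of the section, fix a sign sequence for which~\eqref{eq:lower} holds.

\subsection{Jensen's bound around a zero}
Put
\[
d(t)=\dist(t,T),\qquad \rho_0=20m\eps,\qquad \rho(t)=d(t)+\rho_0.
\]

\begin{claim}\label{claim:disk}
Let $Q(w_0)=0$ and $t=\Re w_0$. Then $d(t)<2$, and $Q$ has at most $Cm\log n$ zeroes in the disk
$D=\{|w-w_0|\le\rho(t)/5\}$.
\end{claim}

\begin{proof}
Write $d=d(t)$ and $\rho=\rho(t)$. Let the maximum defining $h(t)$ be attained at the index $\nu$, and put
$F(w)=Q(w)/(\la_\nu e^{\nu w})$. Since $h$ is affine on $[t-d,t+d]$, the $\nu$-th term of $Q$ is still
maximal in modulus when $\Re w=t\pm d$. Hence, for all $k$ and $w$,
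\begin{equation}\label{eq:terms}
\Bigl|\frac{\la_ke^{kw}}{\la_\nu e^{\nu w}}\Bigr|\le e^{|k-\nu|\,(|\Re w-t|-d)}.
\end{equation}
At $w=w_0$, this gives $1=|F(w_0)-1|\le2\sum_{j\ge1}e^{-jd}$, whence $d\le\log3<2$.

Consequently, some $w\in W$ lies within $\eps$ of $w_0$. As $(2m+2)\eps\le\rho/5$, all the points
$w+\im j\eps$ in~\eqref{eq:lower} belong to $D$, and so $\max_D|F|\ge n^{-21m}$. On the other hand,
\eqref{eq:terms} shows that $|F|\le(n+1)e^{n\rho_0}\le(n+1)e^{40\pi m}$ on the circle $|w-w_0|=\rho$.

Let $w_1,\dots,w_N$ be the zeroes of $F$ in $D$. Each factor $|w-w_j|$ is at least $4\rho/5$ on that circle
and at most $2\rho/5$ on $D$. The maximum principle for $F(w)/\prod_j(w-w_j)$ yields
\[
n^{-21m}\le\max_D|F|\le2^{-N}(n+1)e^{40\pi m},
\]
that is, $N\le Cm\log n$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Let $\Gamma$ be any $L$-Lipschitz curve. Since $P(0)\ne0$, we need to count the zeroes of $Q$ of the form
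$w=t+\im s(t)$. Put $\eta=\frac1{5(L+1)}$. Label each such zero by a point $\tau\in T$ nearest to $t$, by
whether $t\ge\tau$ or $t<\tau$, and by the integer $j\ge0$ for which
\[
(1+\eta)^j\le\rho(t)/\rho_0<(1+\eta)^{j+1}.
\]
As $\rho(t)/\rho_0\le1+2/\rho_0\le n$, at most $C(L+1)V(P)\log n$ labels occur. If two zeroes $w,w'$ with
real parts $t,t'$ have the same label, then
\[
|w-w'|\le(L+1)|t-t'|=(L+1)|\rho(t)-\rho(t')|\le(L+1)\,\eta\,\rho(t)=\rho(t)/5.
\]
By Claim~\ref{claim:disk}, each label is carried by at most $Cm\log n$ zeroes. Hence
\[
N(\Gamma;P)\le C(L+1)\,V(P)\,m\log^2n\le C(A+1)(L+1)\,V(P)\log^3n,
\]
which proves Theorem~\ref{thm:main}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:sharper}}\label{sec:sharper}

This section is not needed for Theorem~\ref{thm:main}. We apply Theorem~\ref{thm:norms} to another pair of
norms, for which Jensen's bounds at consecutive scales telescope. We keep $\eps$, $Q$, $T^*$, and
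$m=\lceil(A+C_0)\log_2n\rceil$, enlarging $C_0$ if necessary. The only new tool is Tur\'an's
lemma~\cite[Chapter~1]{Nazarov}: \emph{if $p(y)=\sum_{k=1}^qc_ke^{\im\xi_ky}$ with $c_k\in\bC$ and
$\xi_k\in\bR$, and $I\subset J$ are compact intervals of positive length, then}
\[
\max_J|p|\le\bigl(C|J|/|I|\bigr)^{q-1}\max_I|p|.
\]

Passing to $z^nP(1/z)$ reflects $T$ and preserves the hypotheses and the class of $L$-Lipschitz curves. So,
at the cost of replacing $A$ by $A+1$, it suffices to count those zeroes $t+\im s(t)$ for which a nearest
point $\tau\in T$ satisfies $\tau\le t$.

\subsection{The weighted norms}
Let $q=2m+2$. Given $w_0\in\bC$ and $x>0$, put
\[
\Phi_f(u)=u^{-q}(1-e^{w_0+u})f(e^{w_0+u}),\qquad \Re u>0,
\]
\[
\|f\|=\sup_{y\in\bR}|\Phi_f(x+\im y)|,\qquad \|f\|_*=\max_{|y|\le x}|\Phi_f(x+\im y)|.
\]
If $f$ is $m$-flat, then $(1-z)f$ has at most $q$ terms. For $\Re u=x$, Tur\'an's lemma with $I=[-x,x]$ and
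$J=[-|u|,|u|]$ gives
\[
|u^q\Phi_f(u)|\le(C|u|/x)^q\,(\sqrt2\,x)^q\,\|f\|_*.
\]
Thus Theorem~\ref{thm:norms} applies with $B=C^q$, and $13nB^2\le e^{Cm}$.

Put $x_j=2^{j/2}\eps$. Consider all pairs $(w_0,x_j)$ with $w_0\in T^*-\eps+\im\eps\bZ$ and
$\eps\le x_j\le4$. Taking $w_0$ modulo $2\pi\im$, there are at most $Cn^4$ of them. Hence, with probability
at least $1-n^{-A}$, every such pair satisfies
\begin{equation}\label{eq:weighted}
\sup_{y\in\bR}|\Phi_P(x_j+\im y)|\le e^{Cm}\max_{|y|\le x_j}|\Phi_P(x_j+\im y)|.
\end{equation}
Fix a sign sequence with this property, an $L$-Lipschitz curve, and a point $\tau\in T$.

\subsection{Jensen's bound in a strip}
Let $\ell$ be the largest number not exceeding $2$ such that $h$ is affine on $[\tau,\tau+2\ell]$, and let
$\nu$ be its slope there. The bound $d(t)<2$ in Claim~\ref{claim:disk} did not use~\eqref{eq:lower}, so the
zeroes $w=t+\im s(t)$ to be counted at $\tau$ have $\tau\le t\le\tau+\ell$. Choose
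$w_0\in\tau-\eps+\im\eps\bZ$ with $|\Im w_0-s(\tau)|\le\eps$. Then the points $u=w-w_0$ are zeroes of
$\Phi_P$ with
\[
\eps\le\Re u\le\ell+\eps,\qquad |\Im u|\le(L+1)\Re u.
\]
Let $R\le C\log n$ be the last index with $x_R\le\ell+\eps$. These points are covered by the rectangles
$x_jK$, $0\le j\le R$, where $K=\{1\le\Re v\le\sqrt2,\ |\Im v|\le2(L+1)\}$. Put
\[
g_j=\log\sup_{y\in\bR}|\Phi_P(x_j+\im y)|,\qquad \Delta_j=\tfrac23g_{j-2}+\tfrac13g_{j+2}-g_j.
\]

Fix $0\le j\le R$, and consider in the strip $U=\{\frac12<\Re v<2\}$ the function
\[
F(v)=\Phi_P(x_jv)\,e^{-\mu(v-1)-g_j},\qquad \mu=\tfrac23(g_{j+2}-g_{j-2}).
\]
It tends to zero at infinity, and $|F|\le e^{\Delta_j}$ on both boundary lines, hence throughout $U$.
By~\eqref{eq:weighted}, $\max_K|F|\ge e^{-Cm}$. Map $U$ conformally onto the unit disk. The image of $K$ is
compact, so the Blaschke factors with zeroes in this image are bounded on it by some $\kappa(L)<1$. Dividing
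out the $N_j$ zeroes of $F$ in $K$, we get $e^{-Cm}\le\kappa(L)^{N_j}e^{\Delta_j}$. That is,
\begin{equation}\label{eq:Nj}
N_j\le C(L)\,(\Delta_j+Cm).
\end{equation}

\subsection{Summing over the scales}
For $-2\le j\le R+2$, we have $\eps/2\le x_j\le2\ell+2\eps<8$. Put $r=e^{\tau-\eps+x_j}$. Then $\log r$ lies
within $\eps$ of $[\tau,\tau+2\ell]$, so
\[
e^{g_j}\le(2/\eps)^q(1+r)S(r;P)\le(2/\eps)^q(n+1)e^{2\pi}\,(1+r)|\la_\nu|r^\nu.
\]
In the other direction, restrict the supremum to $|y|\le\pi$. Cauchy's inequalities
and~\eqref{eq:difference} give
\[
e^{g_j}\ge12^{-q}\max_{|z|=r}|(1-z)P(z)|\ge\frac{12^{-q}}{2(n+2)}\,(1+r)|\la_\nu|r^\nu.
\]
Since $1+r$ is within a factor $e^8$ of $1+e^\tau$, these two estimates show that
\[
g_j=\alpha+\nu x_j+\gamma_j,\qquad |\gamma_j|\le Cm\log n,
\]
with $\alpha$ independent of $j$. The part $\alpha+\nu x_j$ does not contribute to $\Delta_j$, because
$\frac23x_{j-2}+\frac13x_{j+2}=x_j$. Therefore,
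\[
\sum_{j=0}^R\Delta_j=\tfrac23(\gamma_{-2}+\gamma_{-1}-\gamma_{R-1}-\gamma_R)
+\tfrac13(\gamma_{R+1}+\gamma_{R+2}-\gamma_0-\gamma_1)\le Cm\log n.
\]
By~\eqref{eq:Nj}, $\sum_{j=0}^RN_j\le C(L)\,m\log n$. Summation over the $V(P)$ points $\tau\in T$ proves
Theorem~\ref{thm:sharper}. \hfill$\Box$

\end{document}
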